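# Doubler Is Optimal: The Competitive Ratio of Online Span Minimization Is 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online span minimization, jobs with deadlines arrive over time and run non-preemptively on a machine of unbounded capacity. The goal is to minimize the time the machine is busy. The optimal deterministic competitive ratio was known to lie in $[4,5]$, and the randomized ratio in $[e,1+e]$. We prove that the deterministic ratio is exactly $5$, even if jobs may be restarted. We also prove that the randomized ratio lies strictly between $e$ and $1+e$, and that it is at least $e+\frac12$ when deadlines are revealed only at the last moment.

## 1. Introduction

A job $j$ has a window $[r_j,d_j)$ and a size $p_j$, with $0<p_j\le d_j-r_j$. These are revealed at the release time $r_j$. The job must run without interruption inside its window, so it must start by its *starting deadline* $d_j-p_j$. Any number of jobs may run at once. The cost of a schedule, its *span*, is the measure of the set of times at which some job runs. Instances are finite, and $\mathrm{opt}$ denotes the minimum span. Randomized algorithms face an oblivious adversary.

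### Previous results

Ren and Tang [3] and Koehler and Khuller [2] gave constant-competitive algorithms in 2017, together with a lower bound of $(1+\sqrt5)/2$. The best of these algorithms is Doubler [2], with ratio $5$. Liu and Tang [4] raised the lower bound to $4$. Calinescu, Călinescu and Wan [1] gave a randomized $(1+e)$-competitive algorithm and a randomized lower bound of $e$. They also showed that both lower bounds hold if jobs may be aborted and restarted.

Tight bounds were known only in special cases, such as equal sizes [1, 5] and agreeable deadlines [1, 6]. Closing the gap between $4$ and $5$ is posed as an open problem in [1] and [5]. The authors of [1] expected that none of the four bounds $4,5,e,1+e$ is tight.

### New results

**Theorem 1.** For every $\varepsilon>0$ and every deterministic online algorithm, with or without restarts, there is an instance with all windows in $[0,1]$ on which the algorithm has span at least $1-\varepsilon$, while $\mathrm{opt}\le\frac15+\varepsilon$. Hence the optimal deterministic competitive ratio is exactly $5$.

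**Theorem 2.** There is a $\delta>0$ such that no randomized online algorithm is $(e+\delta)$-competitive.

In the *flexible-rigid* model of [1], a job's size is revealed at its release. Its deadline is revealed only at its starting deadline (whether or not the job has been started). Doubler and the algorithm of [1] both work in this model.

**Theorem 3.** In the flexible-rigid model, every randomized online algorithm has competitive ratio at least $e+\frac12$.

**Theorem 4.** There is a randomized online algorithm with competitive ratio strictly less than $1+e$. It works in the flexible-rigid model.

So exactly one of the four previous bounds is tight. Theorems 2–4 concern algorithms without restarts. The margins in Theorems 2 and 4 are very small, and we do not determine the exact randomized ratio. Time can be rescaled, so all our lower bounds also hold when an additive constant is allowed.

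### The idea behind Theorem 1

The numbers $4$ and $e$ are the optimal ratios for online bidding [7]. The known hard instances encode bidding and leave the machine idle almost all the time. We fill this idle time with much smaller copies of the construction, and recurse.

At each scale, the algorithm is busy for about four units of time for each unit used by the optimum. We release no smaller jobs while the algorithm is busy, so those four units cost the optimum nothing. We do release smaller jobs during the optimum's unit, where the optimum serves them for free. In the limit the algorithm pays for all five units, and the optimum pays for one.

## 2. Phases

We write $|X|$ for Lebesgue measure. Busy sets are finite unions of half-open intervals, and their maximal intervals are called *components*. A set *serves* job $j$ if it contains an interval of length $p_j$ inside $[r_j,d_j)$.

We use the nested deadlines of [1, 4] in the following form. Fix positive integers $m$, $N$ and $W\ge m$, and define
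$$T_0=m,\qquad \sigma_n=m+T_n,\qquad T_{n+1}=W+(m+1)\sigma_n,\qquad T=T_N .$$
There are $N$ consecutive *phases*, the first starting at time $0$. Consider a phase that starts at time $L$ and has $n$ phases after it.

- It has jobs $1,\dots,m$, released in $[L,L+W)$. Job $x$ has size $x$ and deadline $d_x=L+W+x\sigma_n$.
- It ends at time $d_\theta+m$, where the *target* $\theta\in\{1,\dots,m\}$ is chosen by the adversary.

The *cleanup interval* is the interval of length $m$ immediately after the last phase. By induction, the last $n$ phases and the cleanup interval together take time at most $T_n$. In particular, all windows lie in $[0,T]$.

A job $x>\theta$ has deadline at least $(d_\theta+m)+T_n$. Therefore **the cleanup interval serves all jobs $x>\theta$ of all phases.**

## 3. Proof of Theorem 1

The upper bound is due to [2] and is recalled in Section 5.1. We prove the lower bound for a larger class of algorithms.

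A *strategy* assigns to every instance a busy set $B$ that serves all its jobs, such that $B\cap(-\infty,t)$ depends only on the jobs released before $t$. Every deterministic online algorithm, with or without restarts, defines a strategy. Since a strategy is deterministic, we may construct its input adaptively.

### 3.1 The coarse adversary

The first lemma is the classical lower bound for online bidding [7].

**Lemma 5.** For every $c\in(0,4)$ there is an $m$ such that, for all integers $0=b_0<b_1<\dots<b_k=m$, some $i\ge1$ satisfies
$$b_1+\dots+b_i\ge c\,(b_{i-1}+1).$$

*Proof.* Suppose the inequality fails for all $i$. Then $b_i<4(b_{i-1}+1)$, so $m$ is bounded in terms of $k$.

Put $u_i=b_1+\dots+b_i-c$, which is positive for $i\ge3$. We have $u_{i+1}<c(u_i-u_{i-1})$. For $i\ge4$, the ratios $q_i=u_i/u_{i-1}>1$ therefore satisfy
$$q_{i+1}<c(1-1/q_i)\le (c/4)\,q_i .$$
In particular $q_5<4$, and the ratios then decrease geometrically while staying above $1$. So $k$, and hence $m$, is bounded in terms of $c$. ∎

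Fix such $c$ and $m$. The *coarse adversary* plays the phases of Section 2 and releases all jobs of a phase at its start $L$. At each time $d_x+m$, it adds up the lengths of those components of $B\cap[L,d_x+m)$ that have length at least $1$. The first time this total is at least $cx$, it ends the phase with $\theta=x$.

**Lemma 6.** Every phase ends in this way, whatever other jobs are in the instance.

*Proof.* Suppose a phase has not ended by time $d_m+m$. Give each component $I$ of $B\cap[L,d_m+m)$ the value $\min(m,\lfloor|I|\rfloor)$. Let $I_1,\dots,I_k$ be the components whose value is positive and exceeds all earlier values. Call their values $b_1<\dots<b_k$. Job $m$ is served, so $b_k=m$.

Take $i$ from Lemma 5 and put $x=b_{i-1}+1$. Job $x$ is served by $I_i$ or by a later component, so $I_i$ starts before $d_x$. Thus $I_1,\dots,I_{i-1}$ and the first $b_i$ units of $I_i$ all lie before $d_x+m$. The total at that time is at least $b_1+\dots+b_i\ge cx$, a contradiction. ∎

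### 3.2 The recursion

Call $\omega$ *attainable* if, for every $\varepsilon>0$ and every strategy, there is an instance with windows in $[0,1]$ such that
$$|B\cap[0,1]|\ge1-\varepsilon\qquad\text{and}\qquad \mathrm{opt}\le\omega .$$
The class of strategies is invariant under shifting and scaling time, so the corresponding statement then holds in every interval. A single job of size $1$ with window $[0,1)$ shows that $\omega=1$ is attainable. Theorem 1 follows by applying the next lemma finitely many times.

**Lemma 7.** For every $\omega_0>1/5$ there is a $\Delta>0$ such that, whenever $\omega\ge\omega_0$ is attainable, so is $\omega-\Delta$.

*Proof.* Since $5\omega_0>1$, we can choose $c\in(0,4)$, a positive integer $M$, and $\gamma\in(0,\frac12)$ such that
$$\omega_0(1-2\gamma)(1+c-c/M)=1+2\kappa\quad\text{for some }\kappa>0. \tag{1}$$
Take $m$ from Lemma 5, $W=Mm$, and $N\ge m/\kappa$. These parameters, and hence $T$, depend only on $\omega_0$. We show that $\Delta=\kappa N/T$ works, by constructing an instance in $[0,T]$.

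**The instance.** Fix a strategy and $\varepsilon\in(0,1)$, and run the coarse adversary. In parallel, release *fine* jobs as follows. Start at $t=0$. While $t\le T-\gamma$, observe the strategy during $[t,t+\varepsilon\gamma)$.

- If it is busy throughout, call this interval *quiet*, and advance $t$ by $\varepsilon\gamma$.
- Otherwise, call $[t,t+\gamma)$ an *episode*. In $[t+\varepsilon\gamma,t+\gamma)$, play an instance that has optimum at most $\omega\gamma$ and keeps the strategy busy there for time at least $(1-\varepsilon)^2\gamma$. Then advance $t$ by $\gamma$.

The instance in the second case exists because $\omega$ is attainable. Indeed, the coarse releases at any time depend only on the busy set before that time. So the given strategy, combined with the coarse adversary and the earlier fine jobs, is itself a strategy for the jobs of the new episode. Later fine jobs do not affect its behavior during this episode.

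The quiet intervals and the episodes are disjoint and cover $[0,T-\gamma]$, which contains all the phases. Hence
$$|B\cap[0,T]|\ge(1-\varepsilon)^2(T-\gamma).$$
To make the last factor close to $T$, note that we may now decrease $\gamma$ while keeping $c,M,\kappa,m,N,T$ fixed. This only increases the left side of (1). We therefore run the construction with $\gamma\le\varepsilon$, which gives $|B\cap[0,T]|\ge(1-\varepsilon)^3T$.

**There is much quiet time.** Let phase $q$ have target $\theta_q$ and contain quiet time of measure $Q_q$. Every episode contains a point outside $B$. Hence an interval $I\subseteq B$ meets at most two episodes, one at each end. If $I$ lies in the phase and $|I|\ge1$, then at least $|I|-2\gamma\ge(1-2\gamma)|I|$ of it is quiet. The stopping rule of the coarse adversary gives
$$Q_q\ge(1-2\gamma)\,c\,\theta_q . \tag{2}$$

**An offline schedule.** Let phase $q$ start at $L$. The $M$ intervals $[L+im,\,L+im+\theta_q)$, for $0\le i<M$, are disjoint. Each of them serves all jobs $x\le\theta_q$ of the phase. Choose one, $Y_q$, that contains quiet time at most $Q_q/M$. The episodes lying entirely in $Y_q$ have total length at least
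$$\theta_q-Q_q/M-2\gamma\ \ge\ (1-2\gamma)\theta_q-Q_q/M .$$
All their fine jobs are served by $Y_q$.

Put $\Theta=\sum_q\theta_q\ge N$ and $Q=\sum_qQ_q$. By (2), the remaining episodes have total length at most
$$T-Q-(1-2\gamma)\Theta+Q/M\ \le\ T-(1-2\gamma)(1+c-c/M)\,\Theta .$$
Use the intervals $Y_q$, the cleanup interval, and an optimal schedule for the fine jobs of each remaining episode. This serves all jobs. By (1),
$$\mathrm{opt}\le \Theta+m+\omega\Big(T-(1-2\gamma)(1+c-c/M)\Theta\Big)\le\omega T+m-2\kappa\Theta\le\omega T-\kappa N .$$
Since $\varepsilon$ was arbitrary, $\omega-\kappa N/T$ is attainable. ∎

This proves Theorem 1.

## 4. Randomized lower bounds

An oblivious adversary cannot see when the machine is idle. It can still place fine instances at times chosen in advance.

### 4.1 Superimposing scales

This subsection applies to both the standard model and the flexible-rigid model. Random instances always have finitely many outcomes.

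Call a pair $(\alpha,\omega)$ of nonnegative numbers *realizable* if, for every $\varepsilon>0$, there is a random instance in $[0,1]$ such that:

- every deterministic online algorithm has expected span at least $\alpha-\varepsilon$;
- $\mathbb E[\mathrm{opt}]\le\omega+\varepsilon$.

The realizable pairs form a closed set containing $(0,0)$. Realizability is preserved by decreasing $\alpha$. It is also preserved by multiplying the pair by $\lambda\in(0,1]$, since we can shrink the instance.

Let $\rho$ be the supremum of $\alpha/\omega$ over realizable pairs with $\omega>0$. By averaging (Yao's principle), every randomized algorithm has ratio at least $\rho$.

Let $J$ be a random instance in $[0,T]$. A *background* assigns to each outcome a piecewise continuous function $t\mapsto(\alpha(t),\omega(t))\in[0,1]^2$ whose values are realizable. Its value at $t$ must be determined by the information about $J$ revealed up to and including time $t$.

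**Lemma 8.** Fix $J$, a background, and for each outcome a set $S$ serving $J$. Suppose that
$$\mathbb E\int_0^T\big(\omega+(1-\omega)\mathbf 1_S\big)\le\omega^*T,$$
and that the busy set $B$ of every deterministic online algorithm for $J$ satisfies
$$\mathbb E\int_0^T\big(\alpha+(1-\alpha)\mathbf 1_B\big)\ge\alpha^*T .$$
Then $(\alpha^*,\omega^*)$ is realizable.

*Proof.* Split $[0,T]$ into cells of length $\gamma$. For each cell, the background has finitely many possible values at its left endpoint. For each cell and each such value, draw independently a scaled instance that realizes this value within $\varepsilon$. Add to $J$, in each cell, the sample for the value that actually occurs.

Offline, use $S$ together with an optimal schedule in each cell not contained in $S$. Only boundedly many cells meet the boundary of $S$. So the expected cost is at most $(\omega^*+\varepsilon)T+o(1)$ as $\gamma\to0$.

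Now fix a deterministic online algorithm for the combined instance, and let $B$ be the union of its executions of jobs of $J$. Call a cell *committed* if it is covered by a job of $J$ that was started strictly before the cell.

Consider the cell starting at $t$. Condition on $J$ and on all samples except the one used in this cell. This determines whether the cell is committed. If it is, its busy time is $\gamma$. If not, its expected busy time is still at least $(\alpha(t)-\varepsilon)\gamma$, because the algorithm handles the sample online. At most $2|J|$ cells meet $B$ without being committed. Hence the expected span is at least
$$\mathbb E\int_0^T\big(\alpha+(1-\alpha)\mathbf 1_B\big)-\varepsilon T-o(1),$$
uniformly over algorithms.

Finally, fix all the samples. The background is determined online, so the algorithm's treatment of $J$ is then a deterministic online algorithm for $J$. The expectation above is therefore at least $\alpha^*T$. ∎

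**Corollary 9.** If $\rho\ge e$, then $\big(e\omega-\frac{e(e-1)}2\omega^2,\ \omega\big)$ is realizable for all $\omega\in[0,\frac12]$.

*Proof.* Apply Lemma 8 with a constant background. It shows that if $(\alpha,\omega)$ and $(\alpha',\omega')$ in $[0,1]^2$ are realizable, then so is
$$\big(1-(1-\alpha)(1-\alpha'),\ 1-(1-\omega)(1-\omega')\big).$$
For $0<c<e$ and $\tau>0$, the pair $(c\tau/k,\tau/k)$ is realizable for all large $k$. Combine $k$ copies, let $k\to\infty$, and then let $c\to e$. With $\omega=1-e^{-\tau}$, this shows that $(1-(1-\omega)^e,\omega)$ is realizable. Taylor's theorem gives $1-(1-\omega)^e\ge e\omega-\frac{e(e-1)}2\omega^2$. ∎

**Records.** Both proofs below use the following notion. Given a run of an algorithm and a phase, take the components of the union of the executions of that phase's jobs. The *value* of a component is the largest size of such a job executed in it. The *records* $I_1,\dots,I_k$ are the components whose value exceeds all earlier values. Write $b_1<\dots<b_k$ for their values, and put $b_0=0$. Every job of the phase that is larger than $b_{i-1}$ is executed in $I_i$ or later.

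### 4.2 Proof of Theorem 2

We place a background where the optimum is likely to be busy anyway. We keep it thin enough that it does not pay the algorithm to start a long job there.

**Lemma 10.** Let the following functions be defined on $[0,\infty)$:

- $\Phi\ge0$, nondecreasing and bounded;
- $G$, nonincreasing, with values in $[0,1]$ and $0<\int G<\infty$;
- $(\alpha,\omega)$, piecewise continuous and integrable, with realizable values in $[0,1]^2$.

Suppose that for all $0<a<b$,
$$b\,G(a)\ge\Phi(b)-\Phi(a)\qquad\text{and}\qquad \int_0^b(1-\alpha)\ge\Phi(b). \tag{3}$$
Then
$$\rho\ \ge\ \frac{\Phi(\infty)+\int_0^\infty\alpha}{\int_0^\infty\big(G+(1-G)\omega\big)} .$$

*Proof.* Use the phases of Section 2 with $W=m$, and scale time by $g>0$. The sizes are now $g,2g,\dots,P=mg$, and we index jobs by their sizes. In a phase starting at $L$, put $R=L+P$ and release job $x$ at time $R-x$.

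Choose the targets independently, with $\Pr[\theta>a]=G(a)$ for $a\in\{g,\dots,P-g\}$. Let the background at time $R-x$ be $(\alpha(x),\omega(x))$ for $0<x\le P$, and let it be $(0,0)$ at all other times. It is determined online, because job $P$ is released at $L$.

*Offline.* Let $S$ consist of the intervals $[R-\theta,R)$ and the cleanup interval. We have $\int_0^P|\Pr[\theta>x]-G(x)|\,dx\le g$. So the offline quantity in Lemma 8 is at most
$$N\Big(g+\int_0^P\big(G+(1-G)\omega\big)\Big)+P .$$

*Online.* Give each time the weight $1-\alpha$, where $\alpha$ is the first coordinate of the background at that time. We claim that the expected weight of the busy time in each phase is at least $\Phi(P)$.

Condition on the earlier targets, and take the records of the run with $\theta=P$. The record $I_i$ starts before the deadline of job $b_{i-1}+g$. The run with target $\theta$ agrees with this run until its phase ends, at time $d_\theta+P$. So whenever $\theta>b_{i-1}$, the first $b_i$ units of $I_i$ are busy and lie in the phase.

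The record $I_1$ starts no earlier than $R-b_1$, and times of the phase after $R$ have weight $1$. Hence its first $b_1$ units have weight at least $\int_0^{b_1}(1-\alpha(x))\,dx\ge\Phi(b_1)$.

No job of the phase can finish before $R$, so all later records lie after $R$. By (3), the expected weight is at least
$$\Phi(b_1)+\sum_{i\ge2}b_i\,G(b_{i-1})\ge\Phi(P).$$
This proves the claim. The online quantity in Lemma 8 is thus at least $N\big(\Phi(P)+\int_0^P\alpha\big)$. Let $N\to\infty$, then $g\to0$ and $P\to\infty$. ∎

**Choice of $\Phi$ and $G$.** For $\varepsilon\ge0$, let $\Phi_\varepsilon(0)=0$ and
$$\Phi_\varepsilon'(x)=\begin{cases}1,&0\le x\le1,\\ x^{-1/2},&1\le x\le25,\\ \frac15(x/25)^{-1-\varepsilon},&x\ge25.\end{cases}$$
Define
$$G_\varepsilon(a)=\sup_{b>a}\frac{\Phi_\varepsilon(b)-\Phi_\varepsilon(a)}b .$$
Then $G_\varepsilon$ is continuous, nonincreasing and at most $1$, and the first condition in (3) holds. Also, $G_\varepsilon$ increases to $G_0$ as $\varepsilon\downarrow0$.

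Since $\Phi_\varepsilon$ is concave, the supremum is attained where $b\,\Phi_\varepsilon'(b)=\Phi_\varepsilon(b)-\Phi_\varepsilon(a)$, and it equals $\Phi_\varepsilon'(b)$. Solving this equation for $\varepsilon=0$ gives
$$G_0(a)=\begin{cases}1/(1+a),&0\le a\le1,\\ 1/(2\sqrt a),&1\le a\le25/4,\\ \frac15\exp(1-\frac25\sqrt a),&25/4\le a\le25,\\ 5/(ea),&a\ge25.\end{cases}$$
Direct integration gives
$$\int_0^{25}G_0=\ln2+\frac{13}2-\frac{15}{2e},\qquad \int_{9/5}^\infty G_0^2=\frac14\ln\frac{125}{36}+\frac38\big(1+e^{-2}\big). \tag{4}$$

For $\varepsilon>0$ and $a\ge25$, the maximizer is $b=(1+\varepsilon)^{1/\varepsilon}a$. Hence $G_\varepsilon(a)=\Phi_\varepsilon'(a)/k_\varepsilon$, where
$$k_\varepsilon=(1+\varepsilon)^{1+1/\varepsilon}=e\big(1+\varepsilon/2+O(\varepsilon^2)\big).$$
Thus $\Phi_\varepsilon(\infty)=9+5/\varepsilon$ and $\int_{25}^\infty G_\varepsilon=5/(\varepsilon k_\varepsilon)$. Together with (4), this gives
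$$\lim_{\varepsilon\downarrow0}\Big(e\int_0^\infty G_\varepsilon-\Phi_\varepsilon(\infty)\Big)=e\Big(\ln2+\frac{13}2\Big)-19=0.5530\ldots \tag{5}$$

**First application.** Use Lemma 10 with $\alpha=\omega=0$. Since $\int G_\varepsilon\to\infty$ and the limit (5) is finite, we obtain $\rho\ge e$. So Corollary 9 applies.

**Second application.** Let $\omega(x)=G_\varepsilon(x)/2$ for $x\ge9/5$, and $\omega(x)=0$ otherwise. Let $\alpha=e\omega-\frac{e(e-1)}2\omega^2$. These values are realizable by Corollary 9.

We check the second condition in (3). It is immediate for $b\le9/5$. For $x\ge1$ we have $\Phi_\varepsilon'(x)\le x^{-1/2}$. This gives $\Phi_\varepsilon(x)\le2\sqrt x-1$ and $G_\varepsilon(x)\le1/(2\sqrt x)$. For $b>9/5$, put $z=\sqrt b-1$ and use $\alpha\le e\omega$:
$$b-\Phi_\varepsilon(b)-\int_0^b\alpha\ \ge\ z^2-\frac e2\Big(z+1-\sqrt{9/5}\Big)\ \ge\ \frac e2\Big(\sqrt{9/5}-1-\frac e8\Big)>0 .$$
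The last step holds because $\sqrt{9/5}>1.341$ and $e/8<0.340$.

In Lemma 10, the numerator minus $e$ times the denominator equals
$$\frac{e(5-e)}8\int_{9/5}^\infty G_\varepsilon^2\ -\ \Big(e\int_0^\infty G_\varepsilon-\Phi_\varepsilon(\infty)\Big).$$
By (4), (5) and monotone convergence, this tends to $0.5713\ldots-0.5530\ldots>0$. Fixing a sufficiently small $\varepsilon>0$ gives $\rho>e$. ∎

### 4.3 Proof of Theorem 3

We now work in the flexible-rigid model. Let $(\alpha,\omega)$ be realizable, with $\alpha\le\frac12$ and $\omega\le1$. We construct a new realizable pair from it.

Fix integers $m\ge2$ and $N$, and put $T=N(1+2e)m+m$. There are $N$ consecutive phases, with a layout different from that of Section 2. Each has an independent target $\theta=\min(m,\lceil Z\rceil)$, where $\Pr[Z>z]=1/z$ for $z\ge1$. Then $\Pr[\theta>z]\ge\min(1,1/z)$ for $0<z<m$, and $H:=\mathbb E\theta=\ln m+O(1)$.

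In its own time coordinate, a phase is the interval $[-m,2e\theta)$.

- Jobs of sizes $1,\dots,m$ are released at time $-m$.
- A job of size $x\le\theta$ has starting deadline $e(x-1)$.
- All larger jobs have their deadline at global time $T$.

The background is $(0,0)$ on $[0,2e\theta)$ in each phase, and $(\alpha,\omega)$ elsewhere in $[0,T]$. The algorithm learns $\theta$ by time $e\theta$, so the background is determined online. Before time $e\theta$, its run agrees with the run for target $m$.

**Claim.** In each phase, $\mathbb E\int(1-\alpha(t))\mathbf 1_B\ge eH-K$, for an absolute constant $K>0$.

*Proof.* Condition on the earlier targets, and consider the run with target $m$. Suppose that in this run time $u$ is covered by a job of the phase started at time $v$.

If $u<0$, the expected integrand at $u$ is at least $\frac12$. If $u\ge0$, the integrand is $1$ whenever $\theta>\max(u/(2e),v/e)$. Its expectation is then at least $\min(1,\,2e/u,\,e/v)$, where terms with a nonpositive denominator are omitted. In particular, it is at least $e/u$ for every such $u\ge e$.

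A job of size $b$ started at $v\ge e$ therefore contributes at least
$$\int_v^{v+b}\min\Big(\frac{2e}u,\frac ev\Big)\,du\ \ge\ e\ln\frac{eb}v .$$
Indeed, put $z=b/v$. The integral equals $ez$ for $z\le1$, and $e\big(1+2\ln\frac{1+z}2\big)$ for $z\ge1$. Both are at least $e(1+\ln z)$.

If the phase's jobs also cover $[a,v)$, where $e\le a\le v$, then $[a,v+b)$ contributes at least
$$e\ln\frac va+e\ln\frac{eb}v=e\ln\frac{eb}a . \tag{6}$$

Now take the records. The record $I_i$ starts by time $eb_{i-1}$, the starting deadline of job $b_{i-1}+1$. Let $I_j$ be the last record that starts before time $e$. By (6), each later record $I_i$ contributes at least $e\ln(b_i/b_{i-1})$.

If job $b_j$ starts at or after time $e$, then $I_j$ contributes at least $e\ln b_j$, by (6) with $a=e$. Otherwise that job alone contributes at least
$$\int_e^{e+b_j}\min\Big(\frac12,\frac{2e}u\Big)\,du\ge e\ln b_j-O(1).$$
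The total is at least $e\ln m-O(1)$. ∎

Offline, use $[-m,-m+\theta)$ in each phase, and $[T-m,T)$ once. Put $s=NH/T$, so that $0<s<1/(1+2e)$. For large $m$, Lemma 8 shows that
$$\Big(\alpha+s\big(e-\tfrac KH-2e\alpha\big),\ \ \omega+s\big(1+\tfrac m{NH}-(1+2e)\omega\big)\Big)$$
is realizable.

Take $N\ge m$ and iterate this map from $(0,0)$. Both coordinates increase to the fixed point
$$\Big(\frac{e-K/H}{2e},\ \frac{1+m/(NH)}{1+2e}\Big),$$
so the assumptions $\alpha\le\frac12$ and $\omega\le1$ are maintained. Letting $m\to\infty$, we find that $\big(\frac12,\frac1{1+2e}\big)$ is realizable. Hence $\rho\ge e+\frac12$. ∎

## 5. Proof of Theorem 4

We show that whenever the algorithm of [1] has ratio close to $1+e$, most of an optimal busy set can be recognized online. A second algorithm exploits this, and we mix the two. We make no claim about running time.

### 5.1 The known algorithms

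The algorithms of [1, 2] are specified by a function $\ell(p)\ge p$ and two rules. A job is *pending* if it has been released but not started. Releases are processed first.

- A job released at time $r$ starts immediately if $[r,r+p_j)$ lies in a previously opened *bid*.
- If a pending job $j$ reaches its starting deadline $s$, it becomes a *flag*. The algorithm opens the bid $[s,s+\ell(p_j))$ and starts all pending jobs of size at most $\ell(p_j)$.

Fix an optimal busy set $S$, and assign every job to a component $C=[L,R)$ of $S$ that serves it. A bid *belongs to* $C$ if its flag does. Such a bid starts at or after $L$. Call it *outer* if it ends after $R$. Otherwise it lies in $C$. The known analyses rest on the following fact.

**(F)** Once any bid of length $\ell$ that ends after $R$ has been opened, no job of $C$ of size at most $\ell$ becomes a flag.

Indeed, such a job is started when the bid opens, if it is pending then. If it is released later, it starts on release, because $r_j+p_j\le R$.

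**Doubler** uses $\ell(p)=2p$. By (F), successive outer bids of $C$ more than double in length, so their total length is at most $4|C|$. Hence the bids of $C$ cover at most $5|C|$. This argument remains valid if some pending jobs are started early.

**The algorithm $A_y$ of [1]** draws $y$ uniformly from $[0,1)$. The numbers $e^{k+y}$, $k\in\mathbb Z$, are its *levels*, and $\ell(p)$ is the smallest level that is at least $p$. Let $\Lambda_y(x)$ be the sum of all levels less than $ex$. Then
$$\mathbb E\Lambda_y(x)=ex,\qquad \Lambda_y(x)\le\frac{e^2}{e-1}\,x\le4.5\,x .$$
By (F), the outer bids of $C$ have distinct levels. Each is less than $e|C|$.

Let $B_y$ be the union of the bids of $A_y$. Define the *defect*
$$D_y=\sum_C\big(|C|+\Lambda_y(|C|)\big)-|B_y|,\qquad D=\mathbb ED_y=(1+e)\,\mathrm{opt}-\mathbb E|B_y| .$$
Only outer bids cover points outside $S$. Therefore
$$|S\setminus B_y|+\sum_{\beta\text{ outer}}|\beta\cap S|\ \le\ D_y . \tag{7}$$

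### 5.2 Solid intervals

Let $h_y(t)$ be the largest distance by which a bid of $A_y$ opened strictly before $t$ extends beyond $t$. It is $0$ if no such bid extends beyond $t$. Put $\eta=1/1600$. Call an interval $I=[a,t)$ *solid* if
$$|I\setminus B_y|+h_y(a)+h_y(t)\le\eta|I| \tag{8}$$
holds with probability at least $1-\eta$ over $y$. Whether $I$ is solid is determined by the input revealed before $t$.

**Lemma 11.** The components of $S$ that are not solid have total length at most $4D/\eta^2$.

*Proof.* Fix $y$ and a component $C=[L,R)$. A bid that starts before $L$ and ends after $L$ is not contained in $S$, so it is outer. By (7),
$$\sum_C\Big(|C\setminus B_y|+\min(h_y(L),|C|)\Big)\le D_y .$$

Next let $u_C=\min(h_y(R),|C|)$, and suppose $u_C>0$. Let $\beta$ be a bid that attains $h_y(R)$, and let $\ell_C$ be the level in $[u_C/e,u_C)$. If $C$ has an outer bid of length $\ell_C$, then by (F) it was opened before $\beta$. It therefore starts in $C$ and lies in $C\cup\beta$, and $\beta$ is strictly longer than it.

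Deleting all these bids of length $\ell_C$ thus leaves $S\cup B_y$ unchanged. After the deletion, the term $\ell_C$ of $\Lambda_y(|C|)$ is unused for every such $C$. Hence $\sum_C\ell_C\le D_y$, and $\sum_Cu_C\le eD_y$.

So the quantities $|C\setminus B_y|+\min(h_y(L),|C|)+u_C$ sum to at most $4D_y$. If $C$ is not solid, its quantity has expectation at least $\eta^2|C|$. ∎

The next lemma is where we use that the input does not depend on $y$. A sum of distinct random levels is unlikely to fill a given gap of $S$.

**Lemma 12.** The union $Z$ of the interiors of all solid intervals satisfies
$$|Z|\le\tfrac{10}9\,(\mathrm{opt}+16000\,D).$$

*Proof.* We use twice the fact that a finite family of intervals has a subfamily with the same union that covers each point at most twice.

Put $\kappa=1/400$, and call an interval $I$ *sparse* if $|I\cap S|\le\kappa|I|$. Sparse bids are outer. Let $X_y$ be the union of the outer bids that are not sparse. By (7), $\mathbb E|X_y|\le D/\kappa$.

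*Step 1.* Let $I'$ be any bounded interval, and let $K_y$ be the union of the sparse bids contained in $I'$. We show that
$$\mathbb E\,|I'\setminus(S\cup K_y)|\ \ge\ |I'\setminus S|/20 . \tag{9}$$

Let $\Omega$ be the union of all sparse open subintervals of $I'$. It does not depend on $y$, and it contains $I'\setminus S$ up to finitely many points. Let $U$ be a component of $\Omega$. Applying the covering fact to compact subsets of $U$ gives $|U\cap S|\le2\kappa|U|$. Ignoring endpoints, each bid in $K_y$ lies in a single component of $\Omega$.

Among these bids in $U$, call the first one of each level *leading*. The flag of any other bid was released after the leading bid of its level opened, since otherwise it would have been started then. So the flag's window lies in $U$. If the flag belongs to $C$, its size is at most $|C\cap U|$. The outer bids of $C$ have distinct levels, so the non-leading bids have total length at most
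$$\sum_C\Lambda_y(|C\cap U|)\le9\kappa|U| .$$

With probability $1-\ln2>0.3$, no level lies in $(|U|/2,|U|]$. In that case the leading bids have total length at most $\frac e{e-1}\cdot\frac{|U|}2<0.8|U|$. Hence
$$\mathbb E\,|U\setminus(S\cup K_y)|\ge0.3\,(0.2-11\kappa)|U|\ge|U|/20 .$$
Summing over $U$ gives (9).

*Step 2.* Let $I=[a,t)$ be solid, and take $I'=[a,t+\eta|I|)$. When (8) holds, every bid that starts in $I$ is contained in $I'$. Bids that start before $a$ cover at most $h_y(a)$ of $I$. Thus
$$|I'\setminus(S\cup K_y)|\le2\eta|I|+|I\cap X_y| .$$
When (8) fails, the left side is at most $2|I|$. By (9),
$$|I\setminus S|\le80\eta|I|+20\,\mathbb E|I\cap X_y| .$$

The set $Z$ is bounded, since all the sets $B_y$ lie in one bounded interval. Cover any compact subset of $Z$ by interiors of solid intervals with overlap at most two, and sum the last inequality. This gives
$$|Z\setminus S|\le160\eta|Z|+40D/\kappa=|Z|/10+16000\,D .$$
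The lemma follows because $|S|=\mathrm{opt}$. ∎

### 5.3 The algorithm

Let $V$ be Doubler with one additional rule: **start a pending job $j$ as soon as a solid interval of length at least $p_j$ ends.** Solidity is always defined from the unmodified algorithms $A_y$, so $V$ is deterministic and online. It needs no deadline before the corresponding starting deadline.

The first such time is well defined. Each $h_y$ is lower semicontinuous, so (8) is a closed condition on $(a,t)$. By Fatou's lemma, solidity is also a closed condition.

For each solid interval $I=[a,t)$, consider the extension $[a,t+2|I|)$. The union of these extensions has measure at most $3|Z|$. It contains every execution started by the additional rule. It also contains every bid of $V$ that belongs to a solid component $C=[L,R)$, because all jobs of $C$ are started by time $R$.

The bids of any other component $C$ cover at most $5|C|$. By Lemmas 11 and 12, the span of $V$ is at most
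$$3|Z|+20D/\eta^2\ \le\ \tfrac{10}3\,\mathrm{opt}+6\cdot10^7D .$$

Run $V$ with probability $q=10^{-8}$, and otherwise run $A_y$. Since $D\ge0$, the expected span is at most
$$(1-q)\big((1+e)\,\mathrm{opt}-D\big)+q\big(\tfrac{10}3\,\mathrm{opt}+6\cdot10^7D\big)\ \le\ (1+e-3\cdot10^{-9})\,\mathrm{opt}.$$
This proves Theorem 4. ∎

## 6. Open problems

The exact randomized ratio remains open in both models. The deterministic ratio with a lookahead equal to the largest job size also remains open: it lies in $[4,5]$ by [1, 2]. Our adversary reacts on much shorter time scales, so Theorem 1 does not cover that setting.
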